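\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Sp{\mathbb{S}^2}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\A{\mathrm{A}}
\def\B{\mathrm{B}}
\def\D{\mathrm{D}}
\def\E{\mathscr{E}}
\def\Dis{\mathscr{D}}
\def\TT{\mathcal{T}}
\def\CC{\mathcal{C}}
\def\la{\langle}
\def\ra{\rangle}
\def\wk{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

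\title[Zero inertia limit for finite energy solutions]
{The zero inertia limit of the Ericksen--Leslie model for finite energy solutions in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the limit from the hyperbolic to the parabolic Ericksen--Leslie system, with the full Leslie stress and a unit director, for flows depending on two space variables. The data are arbitrary with finite energy, and the result holds for all time, across singularities. Every sequence of weak solutions with vanishing inertia has a subsequence converging to a weak solution of the parabolic system. The trace-free part of the Ericksen stress converges strongly in $L^1$, at almost every time energy concentrates only in multiples of $4\pi$, and before the first singular time the convergence holds in the energy norm. The proof tests the balance of angular momentum against two nonlinear multipliers built from the linear heat flow. The local compactness theorem behind it is false in three dimensions.

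\medskip
\noindent\textsc{Keywords.} Zero inertia limit; Ericksen--Leslie model; Weak solutions; Ericksen stress; Energy quantization

\medskip
\noindent\textsc{AMS subject classifications.} 35B25; 35D30; 35Q35; 58E20; 76A15
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main theorem}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $u\in\R^3$, a pressure $p$ and a director $d\in\Sp$. With one elastic constant, these satisfy
\begin{equation}\label{HEL}
\left\{
\begin{array}{c}
\partial_t u+u\cdot\nabla u-\tfrac12\mu_4\Delta u+\nabla p=-\dv(\nabla d\odot\nabla d)+\dv\sigma,\\[2mm]
\dv u=0,\\[2mm]
\eps\D_u^2d=\Delta d+\gamma d+h,\qquad |d|=1.
\end{array}
\right.
\end{equation}
We consider flows that do not depend on $x_3$. Thus $(t,x)\in\R^+\times\T^2$, where $\T^2=\R^2/\mathbb Z^2$, while $u$ and $d$ keep all three components.

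Here $\eps>0$ is the inertia constant, $\gamma$ is the multiplier of the constraint $|d|=1$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The material derivative is $\D_uf=\partial_tf+\dv(uf)$, understood in the sense of distributions. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv\sigma)_i=\partial_j\sigma_{ij}$, and we sum over repeated indices. Let $\A$ and $\B$ be the symmetric and skew-symmetric parts of $\nabla u$, and let $N=\D_ud-\B d$, with the usual matrix product. Then
\begin{gather*}
h=\lambda_1N+\lambda_2\A d,\\
\sigma=\mu_1(d\cdot\A d)\,d\otimes d+\mu_2N\otimes d+\mu_3d\otimes N+\mu_5\A d\otimes d+\mu_6d\otimes\A d .
\end{gather*}
Throughout, the coefficients satisfy the same conditions as in Jiang--Luo \cite{JL}:
\begin{equation}\label{coef}
\begin{gathered}
\lambda_1=\mu_2-\mu_3,\qquad \lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3),\\
\mu_4>0,\qquad\lambda_1<0,\qquad\mu_1\ge0,\qquad\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\ge0 .
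\end{gathered}
\end{equation}
The initial condition is $(u,d,\D_ud)|_{t=0}=(u^{in},d^{in},\tilde d^{in})$, where
\begin{equation}\label{data}
u^{in}\in L^2,\quad d^{in}\in H^1(\T^2;\Sp),\quad\tilde d^{in}\in L^2,\qquad
\dv u^{in}=0,\quad d^{in}\cdot\tilde d^{in}=0 .
\end{equation}

Setting $\eps=0$ and dropping the third initial condition gives the \emph{parabolic} Ericksen--Leslie system, which is the model used in most of the literature. Jiang and Luo \cite{JL} justified this simplification for small smooth data. Large data can produce singularities, and one has to work with weak solutions. We show that in two dimensions the parabolic system is the correct limit in this generality.

\subsection{Weak solutions}

Put $\Sigma=\frac12\mu_4\nabla u+\sigma$ and $Y=(\nabla u,\D_ud)$. We use only two properties of $\Sigma$ and $h$. First, they are linear in $Y$, with coefficients that are polynomials in $d$. Second, \eqref{coef} gives the pointwise identity
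\begin{equation}\label{coerc}
\begin{aligned}
\Sigma:\nabla u-h\cdot\D_ud={}&\tfrac12\mu_4|\nabla u|^2+\mu_1(d\cdot\A d)^2-\lambda_1\big|N+\tfrac{\lambda_2}{\lambda_1}\A d\big|^2\\
&+\big(\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\big)|\A d|^2 .
\end{aligned}
\end{equation}
The right-hand side has the form $|\mathcal L(d)Y|^2$, where $\mathcal L$ is a matrix polynomial and $|\mathcal L(d)Y|\ge c|Y|$ for $|d|=1$. The energy and the dissipation rate are
\[
\E_\eps(t)=\tfrac12\int_{\T^2}\big(|u|^2+\eps|\D_ud|^2+|\nabla d|^2\big)\dd x,\qquad
\Dis(t)=\int_{\T^2}|\mathcal L(d)Y|^2\dd x .
\]

As in \cite{Sh,Ch}, we eliminate $\gamma$ by taking the cross product of the director equation with $d$. This gives the balance of angular momentum
\begin{equation}\label{ang}
\eps\D_u(d\times\D_ud)=\dv(d\times\nabla d)+d\times h ,
\end{equation}
which for smooth unit vector fields is equivalent to the director equation.

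\begin{definition}\label{def}
Let $\eps\ge0$. A pair $(u,d)$ is a \emph{weak solution} of \eqref{HEL} if the following hold.
\begin{enumerate}
\item The fields $u$ and $d$ are weakly continuous on $[0,\infty)$ with values in $L^2$ and $H^1(\T^2;\Sp)$ respectively. If $\eps>0$, then $\D_ud$ is weakly continuous in $L^2$. Moreover $\dv u=0$ and $Y\in L^2(\R^+\times\T^2)$.
\item The first equation of \eqref{HEL} and equation \eqref{ang} hold in the sense of distributions.
\item $\E_\eps(t)+\int_0^t\Dis\le\E_\eps(0)$ for every $t\ge0$.
\end{enumerate}
More generally, let $M(t)$ be a weak-$*$ measurable family of measures on $\T^2$ with values in the nonnegative symmetric $2\times2$ matrices. A \emph{weak solution with defect $M$} satisfies the same conditions with $\nabla d\odot\nabla d$ replaced by $\nabla d\odot\nabla d+M$, and in addition
\begin{equation}\label{enM}
\E_\eps(t)+\tfrac12\tr M(t)(\T^2)+\int_0^t\Dis\le\E_\eps(0)\qquad\text{for a.e. }t .
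\end{equation}
The size of the defect is $\|M\|=\int_0^\infty\tr M(t)(\T^2)\dd t$.
\end{definition}

\subsection{Main results}

We write $\|\cdot\|_p$ for the $L^p$ norm in $x$ and $\la\cdot,\cdot\ra$ for the $L^2$ inner product in $x$. Since $\partial_3d=0$, we regard $\nabla d\odot\nabla d$ as a $2\times2$ matrix. Its trace is absorbed by the pressure, so only
\[
\TT(d)=\nabla d\odot\nabla d-\tfrac12|\nabla d|^2\,\mathrm{Id}
\]
acts on the fluid.

\begin{theorem}\label{main}
Assume \eqref{coef} and \eqref{data}, and let $0<\eps_n\to0$. Let $(u_n,d_n)$ be any weak solutions of \eqref{HEL} with $\eps=\eps_n$ and these data, or more generally weak solutions with defects $M_n$ such that $\|M_n\|\to0$. Then there are a subsequence and a global weak solution $(u,d)$ of the parabolic system, with no defect and with data $(u^{in},d^{in})$, such that the following hold.
\begin{enumerate}
\item[(i)] For every $T<\infty$, we have $d_n\to d$ in $C([0,T];L^2)$, $u_n\to u$ in $L^2((0,T)\times\T^2)$, and
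\[
\nabla d_n\to\nabla d,\qquad\TT(d_n)\to\TT(d)\qquad\text{strongly in }L^1((0,T)\times\T^2).
\]
\item[(ii)] For almost every $t$, each weak-$*$ limit point of the measures $\frac12|\nabla d_n(t)|^2\dd x$ has the form
\begin{equation}\label{quant}
\tfrac12|\nabla d(t)|^2\dd x+4\pi\sum_jk_j\delta_{a_j},
\end{equation}
where the sum is finite, possibly empty, and the $k_j$ are positive integers.
\item[(iii)] The limit $d$ is locally in $L^2_tH^2_x$ on an open dense set of times. Its first singular time $T_*=\sup\{T:d\in L^2(0,T;H^2)\}$ is positive, and for every $T<T_*$,
\[
\sup_{[0,T]}\Big(\|u_n-u\|_2+\|d_n-d\|_{H^1}+\sqrt{\eps_n}\,\|\D_{u_n}d_n\|_2\Big)+\int_0^T\|Y_n-Y\|_2^2\dd t\to0 .
\]
If $T_*<\infty$, then $\E_0(T_*)\le\lim_{t\uparrow T_*}\E_0(t)-4\pi$. In particular, $T_*=\infty$ if $\E_0(0)<4\pi$.
\end{enumerate}
\end{theorem}

The core of the proof is a local compactness theorem. It involves neither the momentum equation nor any boundary condition.

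\begin{theorem}\label{local}
Let $I$ be an open interval and let $\Omega\subset\R^2$ be open. Let $d_n:I\times\Omega\to\Sp$, and let $w_n:I\times\Omega\to\R^2$ be divergence free. Suppose that
\begin{equation}\label{bal}
\dv(d_n\times\nabla d_n)=\D_{w_n}\omega_n+g_n
\end{equation}
in the sense of distributions. Suppose also that, on compact subsets of $I\times\Omega$,
\begin{itemize}
\item $d_n$ is bounded in $L^\infty_tH^1_x$ and $w_n$ is bounded in $L^2_tH^1_x$;
\item $\D_{w_n}d_n$ and $g_n$ are bounded in $L^2_{t,x}$, and $\omega_n\to0$ in $L^2_{t,x}$.
\end{itemize}
Then, along a subsequence, $d_n\to d$ in $C_{loc}(I;L^2_{loc}(\Omega))$, and
\[
\nabla d_n\to\nabla d,\qquad\TT(d_n)\to\TT(d)\qquad\text{strongly in }L^1_{loc}(I\times\Omega).
\]
For almost every $t$, each weak-$*$ limit point of $\frac12|\nabla d_n(t)|^2\dd x$ has the form \eqref{quant}, with a locally finite sum.
\end{theorem}

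The next statement shows that Theorem \ref{main} has solutions to apply to for all data.

\begin{proposition}\label{exist}
For all data \eqref{data} and all $\eps,\eta>0$, the system \eqref{HEL} has a global weak solution with a defect $M$ satisfying $\|M\|\le\eta$.
\end{proposition}

\begin{remark}
We do not construct solutions with $M=0$ for $\eps>0$. Theorem \ref{main} covers all such solutions, with no further condition such as a local energy inequality. We give no rate of convergence, and we do not claim that the limit is unique. After $T_*$, concentrated energy might return to the flow, as it can for the harmonic map heat flow \cite{To}.
\end{remark}

\begin{remark}
Theorem \ref{local} is false in three dimensions, even for time-independent weak solutions of \eqref{HEL}; see Remark \ref{dim3}. We do not decide whether Theorem \ref{main}, with its fixed data, has an analogue on $\T^3$.
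\end{remark}

\begin{remark}
The proofs apply unchanged to the simplified model, in which $\Sigma=\nabla u$ and $h=-\D_ud$. Parts (i) and (ii) also hold for data that depend on $n$, have bounded energy, and for which $(u_n^{in},d_n^{in})$ converges weakly in $L^2\times H^1$. In that case the energy inequality of the limit holds with $\liminf\E_{\eps_n}(0)$ on the right.
\end{remark}

\subsection{Ideas and novelties}

The only term that does not pass to the limit by soft arguments is $\TT(d)$. For parabolic approximations one fixes a time at which the tension field is bounded in $L^2$ and applies elliptic theory \cite{Ko,DHW}. Here this is not available. With $J=d\times\nabla d$, the tension $\dv J$ contains the term $\eps\D_u(d\times\D_ud)$, which at a fixed time is only bounded in $H^{-1}$. The smallness of this term appears after an integration by parts in time. We therefore need multipliers whose \emph{material} derivative is bounded in $L^2$, although $u$ is only in $L^2_tH^1_x$.

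We aim to show that the gradient part of $J$ converges strongly in $L^2$. The obvious multiplier is $\Delta^{-1}\dv J$. Its material derivative contains $\Delta^{-1}\dv(\D_ud\times\nabla d)$, and $\Delta^{-1}\dv$ just fails to map $L^1$ into $L^2$. We replace it by two multipliers.

The first is $e^{s\Delta}(|q_s|^2q_s)$, where $q_s=e^{s\Delta}\dv J$. The extra powers of $q_s$ make the errors summable over the scales $s$. This shows that the gradient part of $J$ is small at each small scale. That alone does not exclude energy spread thinly over many scales, which is how the energy identity fails in Parker's example \cite{Pa}.

The second multiplier is
\[
\phi=\int_0^re^{s\Delta}d\times\Delta e^{s\Delta}d\dd s .
\]
The \textbf{key point} is that one algebraic identity computes both $\nabla\phi$ and $\D_u\phi$. It bounds $\D_u\phi$ in $L^2$. It also shows that $J+\nabla\phi$ consists of a smooth term and a remainder that is summable over scales. The first estimate controls the pairing with this remainder.

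Once the gradient part of $J$ is compact, a Wente type inequality shows that all the remaining loss of compactness comes from harmonic spheres. These are conformal, so they contribute nothing to $\TT$. No initial layer has to be constructed.

Several ingredients have precedents. The multiplier $\phi$ is a paraproduct, and can be viewed as a linear version of Tao's caloric gauge \cite{Ta}. Pairing a summable quantity with a uniformly small one follows the Lorentz space argument of Lin and Rivi\`ere \cite{LR}. The step at fixed time parallels the analysis of $H$-systems by Brezis and Coron \cite{BC}. The commutators are those of DiPerna and Lions \cite{DL}.

\subsection{Historical remarks}

For the parabolic system in two dimensions, global weak solutions were constructed by Lin, Lin and Wang \cite{LLW} and by Hong \cite{Ho} in the simplified case. Huang, Lin and Wang \cite{HLW} and Wang and Wang \cite{WW} included the Leslie stress. Solutions of the simplified system can blow up in finite time \cite{LLWWZ}. Kortum \cite{Ko} and Du, Huang and Wang \cite{DHW} proved that the parabolic Ginzburg--Landau approximation subconverges globally in time. Their results are the closest in spirit to Theorem \ref{main}. The observation that it is enough to control $\TT(d)$, which is the Hopf differential, is taken from \cite{DHW}.

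For $\eps>0$, Jiang and Luo \cite{JL0} proved local well-posedness of classical solutions, and global well-posedness for small data when $\lambda_1<0$. Dissipative solutions of a related inviscid $Q$-tensor model were constructed in \cite{FRSZ}. The zero inertia limit was proved locally in time for smooth solutions with $u=0$ by Jiang, Luo, Tang and Zarnescu \cite{JLTZ}, and for a prescribed velocity by Jiang, Luo and Tang \cite{JLT}. The coupled system on $\T^3$ was treated in \cite{JL} for small smooth data, by a Hilbert expansion with an initial layer. These convergence results all require a smooth limit.

The energy identity for maps with tension bounded in $L^2$ goes back to Qing \cite{Qi} and Ding and Tian \cite{DT}. For smooth wave maps into spheres, without a fluid, Grinis \cite{Gr} proved a quantization theorem in which a time-like derivative tends to zero. It builds on the work of Sterbenz and Tataru \cite{STa}. Theorem \ref{local} is a statement of the same kind for weak solutions carried by a rough flow, and its proof uses no dispersive estimates.

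Section \ref{sec2} contains the algebraic identities and the bounds on material derivatives. In Section \ref{sec3} we derive the uniform estimates and prove Theorem \ref{local}. Theorem \ref{main} is proved in Section \ref{sec4}, and Proposition \ref{exist} in Appendix \ref{app}.

\section{Some basic cancellations and commutator estimates}\label{sec2}

In this section the space domain is $\R^2$. For $s>0$ we write $f_s=e^{s\Delta}f=G_s*f$. Let $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=\mathrm{Id}-\QQ$. For $f\in L^2$ put
\[
\|f\|_\sharp=\sup_{s>0}s^{1/4}\|f_s\|_4 .
\]
This norm has the same scaling as the $L^2$ norm, and $\|f\|_\sharp\le C\|f\|_2$. Since $\PP$ is bounded on $L^4$, we also have $\|\PP f\|_\sharp\le C\|f\|_\sharp$. Plancherel's theorem and the embedding $\dot H^{1/2}\subset L^4$ give, for $k=0,1$,
\begin{equation}\label{sq}
\int_0^\infty\Big(s^{k-\frac12}\|\nabla^kf_s\|_4^2+s^k\|\nabla^{k+1}f_s\|_2^2\Big)\dd s\le C\|f\|_2^2 .
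\end{equation}

For $v\in H^1(\R^2;\R^3)$ with $|v|\le1$, let $J(v)=(v\times\partial_1v,\,v\times\partial_2v)$. Then $|v_s|\le1$, and in $L^2$ we have $J(v_s)\to J(v)$ as $s\to0$ and $J(v_s)\to0$ as $s\to\infty$. For $0<\delta<r<\infty$ define
\begin{equation}\label{phiR}
\phi=\int_\delta^rv_s\times\Delta v_s\dd s,\qquad R=2\int_\delta^r\nabla v_s\times\Delta v_s\dd s .
\end{equation}
No constant below depends on $\delta$ or $r$.

\begin{lemma}\label{cancel}
We have
\begin{equation}\label{dec}
J(v_\delta)=J(v_r)-\nabla\phi+R .
\end{equation}
Moreover, for every $f\in L^2$,
\begin{gather}
\|\phi\|_4\le Cr^{1/4}\|\nabla v\|_2,\qquad\|R\|_{4/3}\le Cr^{1/4}\|\nabla v\|_2^2,\label{low}\\
|\la R,f\ra|\le C\|\nabla v\|_2^2\|f\|_\sharp,\label{Rf}\\
|\la\PP J(v),f\ra|\le C\|\nabla v\|_2^2\|f\|_\sharp .\label{wente}
\end{gather}
\end{lemma}

\begin{proof}
Let $X$ be a derivation that commutes with $\partial_s$. By the antisymmetry of the cross product,
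\[
X(v_s\times\partial_sv_s)-\partial_s(v_s\times Xv_s)=2Xv_s\times\partial_sv_s .
\]
Since $\partial_sv_s=\Delta v_s$, integration in $s$ gives
\begin{equation}\label{X}
X\phi=v_r\times Xv_r-v_\delta\times Xv_\delta+2\int_\delta^rXv_s\times\Delta v_s\dd s .
\end{equation}
The choice $X=\partial_i$ is \eqref{dec}. The bound on $\phi$ follows from $\|\Delta v_s\|_4\le Cs^{-3/4}\|\nabla v\|_2$.

Let $F(s)=2\nabla v_s\times\Delta v_s$. By H\"older's inequality,
\begin{align*}
\|F(s)\|_{4/3}&\le C\|\nabla v_s\|_4\|\nabla^2v_s\|_2,\\
\|\nabla F(s)\|_{4/3}&\le C\|\nabla^2v_s\|_4\|\nabla^2v_s\|_2+C\|\nabla v_s\|_4\|\nabla^3v_s\|_2 .
\end{align*}
The Cauchy--Schwarz inequality in $s$ and \eqref{sq}, applied to $\nabla v$, yield
\begin{equation}\label{F}
\int_0^\infty\Big(s^{-1/4}\|F(s)\|_{4/3}+s^{1/4}\|\nabla F(s)\|_{4/3}\Big)\dd s\le C\|\nabla v\|_2^2 .
\end{equation}
This implies the second bound in \eqref{low}. Next, $\|\nabla f_\tau\|_4\le C\tau^{-1/2}\|f_{\tau/2}\|_4\le C\tau^{-3/4}\|f\|_\sharp$. Hence
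\begin{align*}
|\la F(s),f\ra|&=\Big|\la F(s),f_s\ra+\int_0^s\la\nabla F(s),\nabla f_\tau\ra\dd\tau\Big|\\
&\le C\Big(s^{-1/4}\|F(s)\|_{4/3}+s^{1/4}\|\nabla F(s)\|_{4/3}\Big)\|f\|_\sharp,
\end{align*}
and \eqref{Rf} follows from \eqref{F}. Finally, \eqref{dec} gives $\la\PP J(v_\delta),f\ra=\la J(v_r)+R,\PP f\ra$. We apply \eqref{Rf} and let $\delta\to0$ and $r\to\infty$ to obtain \eqref{wente}.
\end{proof}

Inequality \eqref{wente} is a variant of Wente's inequality \cite{We}. To differentiate along the flow, we need to commute convolutions with transport.

\begin{lemma}\label{comm}
Let $w\in H^1(\R^2;\R^2)$ be divergence free. For a Schwartz function $K$, put $\CC_Kf=w\cdot\nabla(K*f)-K*\dv(wf)$. Then
\begin{gather}
\|\CC_Kf\|_2\le\|\nabla w\|_2\min\Big\{\big\||y|\nabla K\big\|_1\|f\|_\infty,\ \big\||y|\nabla K\big\|_2\|f\|_2\Big\},\label{c1}\\
\int_0^\infty\|\CC_{G_s}f\|_2\frac{\mathrm ds}s\le C\|\nabla w\|_2\|\nabla f\|_2\qquad(f\in H^1).\label{c2}
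\end{gather}
\end{lemma}

\begin{proof}
Write $w^y(x)=w(x)-w(x-y)$, so that $\|w^y\|_2\le|y|\|\nabla w\|_2$ and
\[
\CC_Kf(x)=\int\nabla K(y)\cdot w^y(x)\,f(x-y)\dd y .
\]
The first bound in \eqref{c1} follows from Minkowski's inequality. The second follows from the Cauchy--Schwarz inequality in $y$.

Since $\dv w=0$, we have $\int\nabla K(y)\cdot w^y(x)\dd y=0$. We may therefore replace $f(x-y)$ by $-f^y(x)$. As $\int_0^\infty|\nabla G_s(y)|\,s^{-1}\dd s=c|y|^{-3}$, the left-hand side of \eqref{c2} is at most $c\int|y|^{-3}\|w^y\|_4\|f^y\|_4\dd y$. Now
\[
\int\frac{\|w^y\|_4^2}{|y|^3}\dd y\le C\iint\frac{|e^{iy\cdot\xi}-1|^2}{|y|^3}|\xi||\hat w(\xi)|^2\dd y\dd\xi=C\|\nabla w\|_2^2,
\]
and the same holds for $f$. This proves \eqref{c2}.
\end{proof}

Fix $\Lambda\ge1$. We call a pair of compactly supported fields $v:\R\times\R^2\to\R^3$ and $w:\R\times\R^2\to\R^2$ \emph{admissible} if $|v|\le1$, $\dv w=0$, and
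\[
\|\nabla v\|_{L^\infty_tL^2_x}\le\Lambda,\qquad\|m\|_{L^2(\R)}\le\Lambda,\qquad\text{where }m(t)=\|\D_wv(t)\|_2+\|\nabla w(t)\|_2 .
\]

\begin{lemma}\label{mat}
Let $(v,w)$ be admissible. Define $\phi$ by \eqref{phiR} at each time, and let $q_s=e^{s\Delta}\dv J(v)$. Then $\phi$ and $q_s$ belong to $H^1(\R;H^k)$ for every $k$, and for almost every $t$,
\[
\|\D_w\phi\|_2+s\|\D_wq_s\|_2\le C(\Lambda)\,m(t).
\]
\end{lemma}

\begin{proof}
Since $\partial_tv=\D_wv-\dv(wv)\in L^2_tH^{-1}_x$, we have $v_s\in H^1(\R;H^k)$. This space is an algebra for $k\ge2$, so it also contains $\phi$. Furthermore,
\begin{equation}\label{Dvs}
\D_wv_s=(\D_wv)_s+\CC_{G_s}v .
\end{equation}
By \eqref{c1}, $\|\D_wv_s\|_2\le Cm$. We use \eqref{X} with $X=\D_w$, together with $\|\Delta v_s\|_\infty\le C/s$, and obtain
\[
\|\D_w\phi\|_2\le Cm+2\int_0^\infty\|(\D_wv)_s\|_4\|\Delta v_s\|_4\dd s+C\int_0^\infty\|\CC_{G_s}v\|_2\frac{\mathrm ds}s .
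\]
By \eqref{sq} and \eqref{c2}, both integrals are at most $Cm\|\nabla v\|_2$.

To treat $q_s$, we claim that $J=J(v)$ satisfies
\begin{equation}\label{cartan}
\D_wJ_i=\partial_i(v\times\D_wv)+2\D_wv\times\partial_iv-\partial_iw_j\,J_j
\end{equation}
in the sense of distributions. With $v_s$ in place of $v$, this follows from the product rule and the relation $\D_w\partial_i=\partial_i\D_w-\partial_iw_j\partial_j$. By \eqref{c1} and \eqref{c2},
\[
\int_0^\infty\|\CC_{G_s}v\|_{L^2_{t,x}}^2\frac{\mathrm ds}s<\infty .
\]
So \eqref{Dvs} shows that $\D_wv_s\to\D_wv$ in $L^2_{t,x}$ along some sequence $s\to0$. Also $\nabla v_s\to\nabla v$ in $L^2_{t,x}$, and $v_s\to v$ boundedly in measure. Each product therefore converges in $L^1_{loc}$, which proves \eqref{cartan}.

By \eqref{cartan}, $\partial_tJ\in L^2_tH^{-3}_x$, so $q_s\in H^1(\R;H^k)$. Moreover,
\[
\D_wq_s=\Delta G_s*(v\times\D_wv)+\partial_iG_s*\big(2\D_wv\times\partial_iv-\partial_iw_jJ_j\big)+\CC_{\partial_iG_s}J_i .
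\]
Each of $\|\Delta G_s\|_1$, $\|\nabla G_s\|_2$ and $\||y|\nabla^2G_s\|_2$ is a constant multiple of $s^{-1}$. Young's inequality and the second bound in \eqref{c1} give $\|\D_wq_s\|_2\le C\Lambda s^{-1}m$.
\end{proof}

\section{Uniform estimates and compactness of the Ericksen stress}\label{sec3}

We first show that the gradient part of $J$ converges strongly. This is the only place in the proof of Theorem \ref{local} where the evolution equation is used.

\begin{proposition}\label{key}
Let $(v_n,w_n)$ be admissible pairs such that
\[
\dv J(v_n)=\D_{w_n}\omega_n+g_n,\qquad\|\omega_n\|_{L^2_{t,x}}\to0,\qquad\|g_n\|_{L^1_tL^{4/3}_x}\le\Lambda .
\]
Assume that all these fields are supported in a fixed compact set, and that $v_n\to v$ in $L^2_{t,x}$. Then $\QQ J(v_n)\to\QQ J(v)$ strongly in $L^2(\R\times\R^2)$.
\end{proposition}

\begin{proof}
Constants depend only on $\Lambda$ and the compact set. In Steps 1 and 2 we omit the index $n$ and write $J=J(v)$, $f=\QQ J$ and $\kappa=\|\omega\|_{L^2_{t,x}}$. By density, the equation gives
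\begin{equation}\label{weak}
\int\la f,\nabla\psi\ra\dd t=\int\la J,\nabla\psi\ra\dd t=\int\big(\la\omega,\D_w\psi\ra-\la g,\psi\ra\big)\dd t
\end{equation}
for every $\psi\in H^1(\R;H^2)$. Here $w\cdot\nabla\psi\in L^2_{t,x}$, because $w\in L^2_tL^4_x$ and $\nabla\psi\in L^\infty_tL^4_x$.

\medskip
\emph{Step 1. Control of each small scale.}
Since $\|J\|_2\le\Lambda$, the field $q_s=e^{s\Delta}\dv J$ satisfies
\begin{equation}\label{q}
\|q_s\|_2\le Cs^{-1/2},\qquad\|q_s\|_\infty\le Cs^{-1},\qquad\int_0^\infty s\|q_s\|_\infty^2\dd s\le C .
\end{equation}
The last bound follows from $\|q_s\|_\infty\le Cs^{-1/2}\|q_{s/2}\|_2$ and \eqref{sq}.

Take $\psi=e^{s\Delta}(|q_s|^2q_s)$, which is allowed by Lemma \ref{mat}. Then $\la J,\nabla\psi\ra=-\|q_s\|_4^4$, and
\[
\|\psi\|_4\le\|q_s\|_{12}^3\le\|q_s\|_\infty^{5/2}\|q_s\|_2^{1/2}\le Cs^{-11/4}.
\]
By \eqref{c1}, \eqref{q} and Lemma \ref{mat},
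\[
\|\D_w\psi\|_2\le3\|q_s\|_\infty^2\|\D_wq_s\|_2+C\|\nabla w\|_2\|q_s\|_\infty^3\le Cs^{-1}\|q_s\|_\infty^2\,m .
\]
Thus \eqref{weak} gives
\[
\int s^2\|q_s\|_4^4\dd t\le C\int s\|q_s\|_\infty^2\,m\,\|\omega\|_2\dd t+Cs^{-3/4}.
\]
For $\rho>0$ let $Z_\rho(t)=\int_0^\rho s^2\|q_s\|_4^4\dd s$. We integrate over $0<s<\rho$ and use the last bound in \eqref{q} at each time. The result is
\begin{equation}\label{Z}
\int Z_\rho\dd t\le C(\kappa+\rho^{1/4}).
\end{equation}

We now convert this into a bound for $f$. The function $s\mapsto\|q_s\|_4$ is nonincreasing, so $\|q_s\|_4\le CZ_\rho^{1/4}\min\{s,\rho\}^{-3/4}$. Hence
\[
\|\nabla q_s\|_4\le Cs^{-1/2}\|q_{s/2}\|_4\le CZ_\rho^{1/4}\big(s^{-5/4}+s^{-1/2}\rho^{-3/4}\big).
\]
As $f$ is a gradient, $\partial_sf_s=\nabla\dv f_s=\nabla q_s$. For every $\tau>0$ it follows that
\[
\|e^{\tau\Delta}(f-f_\rho)\|_4\le\int_\tau^{\tau+\rho}\|\nabla q_s\|_4\dd s\le CZ_\rho^{1/4}\tau^{-1/4},
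\]
where we used $s^{-1/2}\le\tau^{-1/4}(s-\tau)^{-1/4}$. In other words,
\begin{equation}\label{sharp}
\|f-f_\rho\|_\sharp\le CZ_\rho^{1/4}.
\end{equation}

\medskip
\emph{Step 2. Control of the sum over all scales.}
Take $\psi=\phi$ in \eqref{weak}. By Lemma \ref{mat} and \eqref{low},
\[
\Big|\int\la f,\nabla\phi\ra\dd t\Big|\le C(\kappa+r^{1/4}).
\]
By \eqref{Rf}, \eqref{low} and \eqref{sharp},
\[
|\la f,R\ra|\le C\|f-f_\rho\|_\sharp+\|f_\rho\|_4\|R\|_{4/3}\le CZ_\rho^{1/4}+C(r/\rho)^{1/4}.
\]
We pair \eqref{dec} with $f$, integrate over the bounded time support, and let $\delta\to0$. Since $\la f,J\ra=\|f\|_2^2$, we deduce from \eqref{Z} that
\begin{equation}\label{unif}
\int\|f\|_2^2\dd t\le\int\la f,J(e^{r\Delta}v)\ra\dd t+C\Big(\kappa+r^{1/4}+(\kappa+\rho^{1/4})^{1/4}+(r/\rho)^{1/4}\Big).
\end{equation}

\medskip
\emph{Step 3. Passage to the limit.}
We restore the index $n$, so that $v$ is again the limit. In $L^2_{t,x}$ we have $\QQ J(v_n)\wk\QQ J(v)$ weakly. For fixed $r$, we also have $J(e^{r\Delta}v_n)\to J(e^{r\Delta}v)$ strongly. In \eqref{unif} let $n\to\infty$, then $r\to0$, then $\rho\to0$. This gives
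\[
\limsup_{n\to\infty}\int\|\QQ J(v_n)\|_2^2\dd t\le\int\la\QQ J(v),J(v)\ra\dd t=\int\|\QQ J(v)\|_2^2\dd t ,
\]
so the weak convergence is strong.
\end{proof}

We next work at a fixed time. We use two known results.

\smallskip
\textbf{(H)} \emph{Harmonic spheres} \cite{He,SU}. Let $\beta\in H^1_{loc}(\R^2;\Sp)$ satisfy $\nabla\beta\in L^2$ and $\dv(\beta\times\nabla\beta)=0$. Then $\beta$ extends to a smooth harmonic map $\Sp\to\Sp$. Consequently $\TT(\beta)=0$ and $\frac12\|\nabla\beta\|_2^2=4\pi k$ for an integer $k\ge0$.

\smallskip
\textbf{(G)} \emph{Profile decomposition} \cite{Ge}. Let $F_n$ be bounded in $L^2(\R^2)$. Along a subsequence there are profiles $W^j\in L^2$, scales $\ell^j_n>0$ and points $y^j_n$ with the following properties. Put $\Gamma^j_nW(x)=(\ell^j_n)^{-1}W((x-y^j_n)/\ell^j_n)$. Then
\begin{gather}
\frac{\ell^j_n}{\ell^k_n}+\frac{\ell^k_n}{\ell^j_n}+\frac{|y^j_n-y^k_n|}{\ell^j_n}\to\infty\qquad(j\ne k),\label{orth}\\
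F_n=\sum_{j\le L}\Gamma^j_nW^j+e^L_n,\qquad\lim_{L\to\infty}\limsup_{n\to\infty}\|e^L_n\|_\sharp=0 .\label{prof}
\end{gather}
This is G\'erard's theorem for the embedding $\dot H^{1/2}\subset L^4$, applied to $|\nabla|^{-1/2}F_n$, together with the bound $\|e\|_\sharp\le C\||\nabla|^{-1/2}e\|_4$. The maps $\Gamma^j_n$ preserve both $\|\cdot\|_2$ and $\|\cdot\|_\sharp$. So \eqref{orth} and \eqref{prof} imply
\begin{equation}\label{wl}
(\Gamma^j_n)^{-1}F_n\wk W^j,\qquad(\Gamma^j_n)^{-1}e^L_n\wk0\quad(j\le L).
\end{equation}

\begin{proposition}\label{static}
Let $U$ be a disc, let $d_n\wk d$ in $H^1(U;\Sp)$, and let $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$. Put $J_n=J(\zeta d_n)$ and $J=J(\zeta d)$. If $\QQ J_n\to\QQ J$ in $L^2(\R^2)$, then
\[
\zeta^2\nabla d_n\to\zeta^2\nabla d,\qquad\zeta^4\TT(d_n)\to\zeta^4\TT(d)\qquad\text{in }L^1(U).
\]
Moreover, each weak-$*$ limit point of $\frac12\zeta^4|\nabla d_n|^2\dd x$ equals $\zeta^4\big(\frac12|\nabla d|^2\dd x+4\pi\sum_jk_j\delta_{a_j}\big)$, with at most countably many points $a_j$ and positive integers $k_j$.
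\end{proposition}

\begin{proof}
It is enough to prove the assertions along a further subsequence of any given subsequence. We have $J_n=\zeta^2d_n\times\nabla d_n\wk J$. Apply (G) to $F_n=J_n-J$ and discard the profiles that vanish.

\medskip
\emph{Step 1. The profiles are harmonic spheres.}
Suppose that $\ell^j_n$ were bounded below along a subsequence. Then for $\psi\in C_c^\infty$ the functions $\Gamma^j_n\psi$ would be precompact in $L^2(U)$. Since $F_n\wk0$ and $F_n$ is supported in $\supp\zeta$, \eqref{wl} would give $W^j=0$. Hence $\ell^j_n\to0$. The support condition also forces $y^j_n$ to approach $\supp\zeta$.

After a diagonal extraction, $y^j_n\to a_j\in\supp\zeta$, and $d_n(y^j_n+\ell^j_n\,\cdot)\wk\beta_j$ in $H^1_{loc}(\R^2;\Sp)$ with $\nabla\beta_j\in L^2$. As $(\Gamma^j_n)^{-1}J\wk0$, we find
\[
W^j=\zeta(a_j)^2\,\beta_j\times\nabla\beta_j .
\]
In particular $\zeta(a_j)\neq0$ and $\beta_j$ is not constant. The projection $\QQ$ commutes with $\Gamma^j_n$, and $\QQ F_n\to0$ in $L^2$. Therefore $\QQ W^j=0$, that is, $\dv(\beta_j\times\nabla\beta_j)=0$. By (H), $\TT(\beta_j)=0$ and $\frac12\|W^j\|_2^2=4\pi k_j\zeta(a_j)^4$ with $k_j\ge1$.

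\medskip
\emph{Step 2. The remainder is small in $L^2$.}
Fix $L$. We use in turn \eqref{wl}, the convergence $\QQ F_n\to0$, and \eqref{wente} for $\zeta d_n$ and $\zeta d$. As $n\to\infty$,
\[
\|e^L_n\|_2^2=\la F_n,e^L_n\ra+o(1)=\la\PP J_n-\PP J,e^L_n\ra+o(1)\le C\|e^L_n\|_\sharp+o(1),
\]
where $C$ does not depend on $L$. Thus $\lim_L\limsup_n\|e^L_n\|_2=0$.

\medskip
\emph{Step 3. The stress.}
For $W=(W_1,W_2)$ with $W_i\in\R^3$, let $S(W)$ be the matrix with entries $W_i\cdot W_k$. Since $|d_n|=|\beta_j|=1$ and $\TT(\beta_j)=0$,
\[
S(J_n)=\zeta^4\nabla d_n\odot\nabla d_n,\qquad S(W^j)=\tfrac12|W^j|^2\,\mathrm{Id}.
\]
By \eqref{orth} and $\ell^j_n\to0$, the products $|\Gamma^j_nW^j||\Gamma^k_nW^k|$ for $j\ne k$, and $|\Gamma^j_nW^j||J|$, tend to zero in $L^1$. With Step 2 this gives
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\Big\|S(J_n)-S(J)-\tfrac12\sum_{j\le L}|\Gamma^j_nW^j|^2\,\mathrm{Id}\Big\|_1=0 .
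\]
The trace-free part of this relation is the assertion on $\TT$. Its trace is the assertion on the energy measures. Finally, $\Gamma^j_nW^j\to0$ in $L^1(U)$, so $J_n\to J$ in $L^1(U)$. Since $\zeta^2\nabla d_n=-d_n\times J_n$, the gradients converge as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The derivatives $\partial_td_n=\D_{w_n}d_n-w_n\cdot\nabla d_n$ are locally bounded in $L^2_tL^1_x$. By the Aubin--Lions lemma, a subsequence converges to some $d$ in $C_{loc}(I;L^2_{loc})$. It follows that $d_n(t)\wk d(t)$ in $H^1_{loc}$ for every $t$.

Let $U\Subset\Omega$ be a disc and let $\zeta\in C_c^\infty(I\times U)$ with $0\le\zeta\le1$. Choose $\chi\in C_c^\infty(I\times U)$ equal to $1$ near $\supp\zeta$. On $U$ write $w_n=\nabla^\perp\Psi_n$, where $\Psi_n(t)$ has mean zero, and put
\[
v_n=\zeta d_n,\qquad\tilde w_n=\nabla^\perp(\chi\Psi_n).
\]
Then $\tilde w_n=w_n$ near $\supp\zeta$, and $\D_{\tilde w_n}v_n=\zeta\D_{w_n}d_n+(\D_{w_n}\zeta)d_n$. So the pairs $(v_n,\tilde w_n)$ are admissible with a common $\Lambda$. By \eqref{bal},
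\[
\dv J(v_n)=\D_{\tilde w_n}(\zeta^2\omega_n)+\tilde g_n,\qquad
\tilde g_n=\zeta^2g_n-\D_{w_n}(\zeta^2)\,\omega_n+\partial_i(\zeta^2)\,d_n\times\partial_id_n .
\]
The fields $\tilde g_n$ are bounded in $L^1_tL^{4/3}_x$, because $w_n$ is locally bounded in $L^2_tL^4_x$. Proposition \ref{key} gives $\QQ J(\zeta d_n)\to\QQ J(\zeta d)$ in $L^2_{t,x}$.

Take countably many such cutoffs, so that the interiors of the sets $\{\zeta=1\}$ cover $I\times\Omega$. Along a diagonal subsequence, the last convergence holds in $L^2(\R^2)$ for almost every $t$ and all these cutoffs. At each such time Proposition \ref{static} applies. It shows that $\nabla d_n(t)\to\nabla d(t)$ and $\TT(d_n(t))\to\TT(d(t))$ in $L^1_{loc}(\Omega)$. It also gives \eqref{quant}, where the sum is locally finite because each atom has mass at least $4\pi$. Dominated convergence in $t$ completes the proof.
\end{proof}

\begin{remark}\label{dim3}
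The following example, based on the idea of Ding, Li and Li \cite{DLL}, shows what goes wrong in three dimensions. Let $\Theta:\Sp\to\Sp$ be a rational map. Then $d(x)=\Theta(x/|x|)$ is weakly harmonic in $\R^3$. Since $\Theta$ is conformal, integration along rays gives, for divergence free $\varphi\in C_c^\infty(\R^3;\R^3)$,
\[
\int_{\R^3}\nabla d\odot\nabla d:\nabla\varphi\dd x=\varphi(0)\cdot b(\Theta),\qquad b(\Theta)=\tfrac12\int_{\Sp}\theta\,|\nabla\Theta(\theta)|^2\dd\theta .
\]
So $(0,d)$ solves the momentum equation and \eqref{ang}, for any $\eps\ge0$, exactly when $b(\Theta)=0$.

In the stereographic coordinate with $z=0$ at the south pole, let $\Theta_{n,a}(z)=az^2+(nz)^{-1}$ with $a>0$. Its energy density has threefold rotational symmetry, so $b_1=b_2=0$. As $n\to\infty$, an energy $4\pi$ concentrates at the south pole. Hence $b_3(\Theta_{n,a})\to b_3(az^2)-4\pi$, locally uniformly in $a$. Now $b_3(az^2)$ vanishes at $a=1$ and tends to $8\pi$ as $a\to0$. For large $n$ we can therefore choose $a_n$ in a fixed compact subset of $(0,1]$ with $b(\Theta_{n,a_n})=0$. The corresponding solutions are bounded in $H^1_{loc}(\R^3)$. Every weak limit has $b_3=4\pi$, so it does not satisfy the momentum equation.
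\end{remark}

\section{The global zero inertia limit: proof of Theorem \ref{main}}\label{sec4}

For part (iii) we need an elliptic estimate of a standard kind. We include a proof because we use the sharp threshold.

\begin{lemma}\label{H2}
Let $\Lambda,\rho,\theta>0$. Suppose that $d\in H^1(\T^2;\Sp)$ satisfies
\[
\tau:=\dv(d\times\nabla d)\in L^2,\qquad\|\nabla d\|_2\le\Lambda,\qquad\sup_x\tfrac12\int_{B_\rho(x)}|\nabla d|^2\le4\pi-\theta .
\]
Then $d\in H^2$ and $\|\nabla^2d\|_2\le C(\Lambda,\rho,\theta)(1+\|\tau\|_2)$.
\end{lemma}

\begin{proof}
Taking the divergence of $\partial_id=-d\times(d\times\partial_id)$ gives
\[
-\Delta d=|\nabla d|^2d+d\times\tau,\qquad|\nabla d|^2d^k=(d^k\nabla d^l-d^l\nabla d^k)\cdot\nabla d^l .
\]
By Sharp and Topping \cite[Theorem 1.1]{STo}, an $H^1$ solution of $-\Delta d=\Xi\cdot\nabla d+F$ in a planar disc lies in $W^{2,p}_{loc}$, provided that $\Xi\in L^2$ is antisymmetric and $F\in L^p$ with $1<p<2$. With $p=3/2$ we get $\nabla d\in L^6$. Hence $d\in H^2$, and $\|\nabla^2d\|_2^2\le\|\nabla d\|_4^4+\|\tau\|_2^2$.

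Suppose that the estimate fails. Then there are maps $d_n$ satisfying the hypotheses with $L_n=\|\nabla^2d_n\|_2\ge n(1+\|\tau_n\|_2)$. Tile $\T^2$ by squares $Q$ of side $\ell_n=1/\lceil L_n\rceil$. Summing Ladyzhenskaya's inequality over the squares gives, for $n\ge2$,
\[
\tfrac12L_n^2\le\|\nabla d_n\|_4^4\le C\big(L_n^2+\ell_n^{-2}\Lambda^2\big)\max_Q\int_Q|\nabla d_n|^2 .
\]
So some square, with centre $y_n$, carries an energy that is bounded below. The maps $d_n(y_n+\ell_n\,\cdot)$ are bounded in $H^2_{loc}(\R^2)$, and their tensions tend to zero in $L^2_{loc}$. A subsequence converges in $H^1_{loc}$ to a nonconstant harmonic map of energy at most $4\pi-\theta$. This contradicts (H).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We write $\E_n$ and $\Dis_n$ for the energy and the dissipation rate of $(u_n,d_n)$.

\medskip
\emph{Step 1. Weak limits.}
By the energy inequality and \eqref{coerc}, $u_n$ and $\nabla d_n$ are bounded in $L^\infty_tL^2_x$, and $Y_n$ is bounded in $L^2_{t,x}$. By \eqref{enM}, the mass of $M_n(t)$ is bounded. Hence $\partial_tu_n$ is bounded in $L^2(0,T;H^{-3})$ and $\partial_td_n$ is bounded in $L^2(0,T;L^1)$. Along a subsequence, for every $T$,
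\begin{equation}\label{conv}
\begin{gathered}
u_n\to u\ \text{ in }L^2(0,T;L^2),\qquad d_n\to d\ \text{ in }C([0,T];L^2)\text{ and a.e.},\\
(u_n,\nabla d_n)(t_n)\wk(u,\nabla d)(t)\ \text{ in }L^2\quad\text{whenever }t_n\to t .
\end{gathered}
\end{equation}
It follows that $Y_n\wk Y=(\nabla u,\D_ud)$ in $L^2_{t,x}$. Polynomials in $d_n$ converge boundedly almost everywhere. So $\Sigma_n$, $d_n\times h_n$, $d_n\times\nabla d_n$ and $\mathcal L(d_n)Y_n$ converge weakly in $L^2((0,T)\times\T^2)$ to the corresponding expressions in $(u,d)$.

\medskip
\emph{Step 2. The limit system, and parts (i) and (ii).}
The fields $\omega_n=\eps_nd_n\times\D_{u_n}d_n$ tend to zero in $L^2_{t,x}$. By \eqref{ang}, Theorem \ref{local} applies to the periodic extensions, with $I=(0,\infty)$, $w_n=(u_{n,1},u_{n,2})$ and $g_n=-d_n\times h_n$. This proves (ii). It also proves (i), since the energy bound controls a neighbourhood of $t=0$.

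The left-hand side of \eqref{ang} is $\partial_t\omega_n+\dv(u_n\omega_n)$, which tends to zero in the sense of distributions. Thus
\begin{equation}\label{ang0}
\dv(d\times\nabla d)+d\times h=0 .
\end{equation}
For a divergence free test field $\varphi$ we have $\nabla d_n\odot\nabla d_n:\nabla\varphi=\TT(d_n):\nabla\varphi$. Therefore (i), Step 1 and $\|M_n\|\to0$ allow us to pass to the limit in the momentum equation, and no defect remains. Since $\E_n(0)\to\E_0(0)$, weak lower semicontinuity gives
\begin{equation}\label{en0}
\E_0(t)\le\overline\E(t):=\E_0(0)-\int_0^t\Dis\qquad\text{for all }t\ge0 .
\end{equation}
So $(u,d)$ is a weak solution of the parabolic system.

\medskip
\emph{Step 3. The first singular time.}
Suppose that $d\in L^2(0,T;H^2)$. Then $u$ and $\nabla d$ belong to $L^4((0,T)\times\T^2)$, so $\partial_tu\in L^2(0,T;H^{-1})$ and $\partial_td\in L^2(0,T;L^2)$. By \eqref{ang0}, $\Delta d+h$ is parallel to $d$, and hence orthogonal to $\D_ud$. The Lions--Magenes lemma now gives $(u,\nabla d)\in C([0,T];L^2)$ and
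\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|u\|_2^2=\la\nabla d\odot\nabla d-\Sigma,\nabla u\ra,\qquad
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\nabla d\|_2^2=\la h,\D_ud\ra-\la\nabla d\odot\nabla d,\nabla u\ra .
\]
Adding these identities, we obtain
\begin{equation}\label{eq}
\E_0(t)=\overline\E(t)\qquad\text{for }0\le t<T_* .
\end{equation}

Next let $t_0\ge0$ be a time at which
\begin{equation}\label{crit}
\limsup_{t\to t_0}\E_0(t)<\E_0(t_0)+4\pi .
\end{equation}
By weak continuity, $\limsup_{t\to t_0}\frac12\|\nabla d(t)-\nabla d(t_0)\|_2^2<4\pi$. The energy of $d(t_0)$ on small balls is uniformly small. So the energy hypotheses of Lemma \ref{H2} hold for all $t$ near $t_0$, with fixed $\Lambda$, $\rho$ and $\theta$. By \eqref{ang0}, the tension belongs to $L^2_{t,x}$. Hence $d\in L^2_tH^2_x$ in a neighbourhood of $t_0$ in $[0,\infty)$.

Every open interval contains a time satisfying \eqref{crit}: take one at which $\E_0$ is close to its supremum over the interval. This gives the open dense set in (iii). By \eqref{en0} and the continuity of $\overline\E$, condition \eqref{crit} also holds whenever $\overline\E(t_0)-\E_0(t_0)<4\pi$. This is the case at $t_0=0$, so $T_*>0$. If $T_*<\infty$, it cannot be the case at $t_0=T_*$. By \eqref{eq},
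\[
\E_0(T_*)\le\overline\E(T_*)-4\pi=\lim_{t\uparrow T_*}\E_0(t)-4\pi .
\]

\medskip
\emph{Step 4. Strong convergence.}
Let $T<T_*$ and let $t_n\to t$ in $[0,T]$. By the energy inequality and \eqref{eq},
\[
\limsup_{n\to\infty}\Big(\E_n(t_n)+\int_0^{t_n}\Dis_n\Big)\le\E_0(0)=\E_0(t)+\int_0^t\Dis .
\]
By Step 1, each of $\|u_n(t_n)\|_2^2$, $\|\nabla d_n(t_n)\|_2^2$ and $\int_0^{t_n}\Dis_n$ has lower limit at least the corresponding term on the right. So each converges to that term, and $\eps_n\|\D_{u_n}d_n(t_n)\|_2^2\to0$. By \eqref{conv}, $(u_n,\nabla d_n)(t_n)\to(u,\nabla d)(t)$ strongly in $L^2$. The limit is continuous in $L^2$ and the sequence $t_n$ was arbitrary, so the convergence is uniform on $[0,T]$.

Taking $t_n=T$ shows that $\mathcal L(d_n)Y_n\to\mathcal L(d)Y$ strongly in $L^2((0,T)\times\T^2)$. Also $\mathcal L(d_n)Y\to\mathcal L(d)Y$ by dominated convergence. Since $|\mathcal L(d_n)(Y_n-Y)|\ge c|Y_n-Y|$, we conclude that $Y_n\to Y$ strongly. This proves (iii).
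\end{proof}

\appendix

\section{Solutions with small defect}\label{app}

\begin{proof}[Proof of Proposition \ref{exist}]
\emph{Step 1. An approximation that keeps $|d|=1$.}
Let $W_k$ be the space of $\R^3$-valued trigonometric polynomials of degree at most $k$, and let $V_k$ be its divergence free subspace. We look for $u(t)\in V_k$, an angular velocity $\alpha(t)\in W_k$, and a director $d$, such that $\D_ud=\alpha\times d$ and
\begin{equation}\label{gal}
\begin{aligned}
\la\D_uu,\varphi\ra+\la\Sigma-\nabla d\odot\nabla d,\nabla\varphi\ra&=0&&(\varphi\in V_k),\\
\eps\la\D_u\alpha,\psi\ra+\la d\times\nabla d,\nabla\psi\ra-\la d\times h,\psi\ra&=0&&(\psi\in W_k).
\end{aligned}
\end{equation}
Initially $d=d^{in}$, while $u$ and $\alpha$ are the orthogonal projections of $u^{in}$ and $d^{in}\times\tilde d^{in}$.

Let $\Phi$ be the flow of $(u_1,u_2)$, and let the matrix $O$ solve $\partial_tO=(\alpha\circ\Phi)\times O$ with $O(0)=\mathrm{Id}$. Then $\Phi$ preserves area, $O$ is a rotation, and $d\circ\Phi=Od^{in}$. After the change of variables $x=\Phi(t,y)$, the terms of \eqref{gal} that contain $d$ are locally Lipschitz functions of $(u,\alpha,\Phi,O)\in V_k\times W_k\times C^1\times C^1$. The Cauchy--Lipschitz theorem therefore gives a local solution. Differentiating along the flow, we find
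\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\nabla d\|_2^2=\la d\times\nabla d,\nabla\alpha\ra-\la\nabla d\odot\nabla d,\nabla u\ra .
\]
Take $\varphi=u$ and $\psi=\alpha$ in \eqref{gal}, and note that $(d\times h)\cdot\alpha=h\cdot\D_ud$. By \eqref{coerc},
\begin{equation}\label{galen}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\big(\|u\|_2^2+\eps\|\alpha\|_2^2+\|\nabla d\|_2^2\big)+\Dis=0 .
\end{equation}
So $(u,\alpha)$ stays bounded in a finite-dimensional space, and the solution is global. Denote it by $(u^k,\alpha^k,d^k)$.

\medskip
\emph{Step 2. The limit $k\to\infty$.}
As in Step 1 of the proof of Theorem \ref{main}, a subsequence satisfies \eqref{conv}. In addition $\alpha^k(t)\wk\alpha(t)$ in $L^2$, locally uniformly in $t$. Let $M\ge0$ be a weak-$*$ limit of $\nabla(d^k-d)\odot\nabla(d^k-d)$. The limit satisfies the momentum equation with defect $M$, and
\[
\D_ud=\alpha\times d,\qquad\eps\D_u\alpha=\dv(d\times\nabla d)+d\times h .
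\]
Test the last equation with $\psi d_\delta$, where $\psi$ is a scalar test function and $d_\delta$ is a mollification of $d$ in $x$. By the commutator lemma \cite[Lemma II.1]{DL}, $\D_ud_\delta\to\D_ud$ in $L^1(0,T;L^2)$. The quantities $\alpha\cdot\D_ud$, $(d\times\nabla d):\nabla(\psi d)$ and $(d\times h)\cdot d$ all vanish. Letting $\delta\to0$, we get $\D_u(\alpha\cdot d)=0$.

Initially $\alpha\cdot d=0$. Solutions in $L^\infty_tL^2_x$ of a transport equation with divergence free velocity in $L^1_tH^1_x$ are unique \cite{DL}. Hence $\alpha\cdot d=0$ at all times, and so $\alpha=d\times\D_ud$ and $|\alpha|=|\D_ud|$. The energy inequality and \eqref{enM} now follow from \eqref{galen}. Thus every datum \eqref{data} has a global weak solution with some defect.

\medskip
\emph{Step 3. Making the defect small.}
We restart the solution whenever too much energy is unaccounted for. This device was used for the Euler system in \cite[Theorem 3.1]{FJL}.

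Let $\theta>0$ and $t_0=0$. Suppose that the solution has been defined up to time $t_j$. Its state at $t_j$ satisfies \eqref{data}, so Step 2 provides a continuation to $[t_j,\infty)$. For this continuation put
\[
\mathscr G_j(t)=\E_\eps(t_j)-\E_\eps(t)-\int_{t_j}^t\Dis\ge0 .
\]
Then $\frac12\tr M(t)(\T^2)\le\mathscr G_j(t)$ for almost every $t>t_j$. If $\mathscr G_j(t)\le\theta e^{-t}$ for all $t\ge t_j$, keep this continuation and stop. Otherwise choose $t_{j+1}$ in the set $\{t>t_j:\mathscr G_j(t)>\theta e^{-t}\}$, within $2^{-j}\theta$ of its infimum, and keep the continuation only up to $t_{j+1}$.

Since $\E_\eps(t_{j+1})\le\E_\eps(t_j)-\theta e^{-t_{j+1}}$, either the process stops or $t_j\to\infty$. The concatenation is a global weak solution with defect, and
\[
\tfrac12\|M\|\le\int_0^\infty\theta e^{-t}\dd t+\sum_{j\ge0}2^{-j}\theta\,\E_\eps(0)=\theta\big(1+2\E_\eps(0)\big).
\]
It remains to choose $\theta$ small.
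\end{proof}

\end{document}
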